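\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Digit frequencies and self-affine sets via the greedy algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Baker's theorem on digit frequencies of expansions in non-integer bases, in the sharp form due to Baker and Kong. If $1<\beta\leq 1.8019\ldots$, then each $x\in(0,\frac{1}{\beta-1})$ has a simply normal $\beta$-expansion. If $\beta<\frac{1+\sqrt5}{2}$, then $x$ also has an expansion without a digit frequency, and expansions with every frequency in a neighbourhood of $1/2$.

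The proof is self-contained, and consists of applying the greedy algorithm to a number slightly smaller than the one being expanded. The same idea yields Baker's theorem on planar self-affine sets with non-empty interior.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta\in(1,2)$. A \emph{$\beta$-expansion} of a real number $x$ is a sequence $(\epsilon_i)\in\{0,1\}^{\mathbb N}$ with
$$x=\pi_\beta((\epsilon_i)):=\sum_{i=1}^{\infty}\frac{\epsilon_i}{\beta^i}.$$
The subject goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. The numbers that can be written in this way fill the interval $[0,\frac1{\beta-1}]$. Each endpoint has only one expansion, whereas an interior point usually has a great many.

One would like to know how far this freedom can be used to prescribe the statistics of the digits, for every interior point. Baker \cite{Bak} gave an answer for the frequency of a single digit, and applied his method to self-affine sets. Our purpose is to derive these results from elementary properties of the greedy algorithm.

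\section{Statement of results}

\subsection{Digit frequencies}
The \emph{frequency of zeros} of $(\epsilon_i)$ is the limit of $\frac1n\#\{i\leq n:\epsilon_i=0\}$, if there is one. A sequence is \emph{simply normal} when this limit equals $1/2$. Let $\beta_T\approx1.80194$ be the root of $x^3-x^2-2x+1$ in $(1,2)$. Equivalently,
\begin{equation}
\label{betaT}
\pi_{\beta_T}(1(10)^\infty)=\frac1{\beta_T}+\frac1{\beta_T^2-1}=1.
\end{equation}

\begin{theorem}[Baker; Baker and Kong]
\label{frequency theorem}
\leavevmode
\begin{enumerate}
\item If $\beta\in(1,\beta_T]$, then each $x\in(0,\frac1{\beta-1})$ has a simply normal $\beta$-expansion.
\item If $\beta\in(1,\frac{1+\sqrt5}{2})$, then each $x\in(0,\frac1{\beta-1})$ has a $\beta$-expansion with no frequency of zeros.
\item If $\beta\in(1,\frac{1+\sqrt5}{2})$, then there is $c=c(\beta)>0$ such that, whenever $|p-1/2|\leq c$, each $x\in(0,\frac1{\beta-1})$ has a $\beta$-expansion whose frequency of zeros is $p$.
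\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{Bak} (Theorem 2.1 there), in which statement 1 is proved for $\beta$ below the Komornik--Loreti constant $1.787\ldots$. The extension to $(1,\beta_T]$ is due to Baker and Kong \cite{BakKong}. By work of Jordan, Shmerkin and Solomyak \cite{JSS}, statement 1 fails for every $\beta\in(\beta_T,2)$. The range of $\beta$ in statements 2 and 3 is also optimal \cite[Section 7]{Bak}.

\subsection{A family of overlapping self-affine sets}
For $\beta_1,\beta_2,\beta_3\in(1,2)$ put
$$S_{-1}(x,y)=\Big(\frac{x-1}{\beta_1},\frac{y-1}{\beta_2}\Big),\qquad S_{1}(x,y)=\Big(\frac{x+1}{\beta_1},\frac{y+1}{\beta_3}\Big).$$
Let $\Lambda$ be the attractor of these maps, that is, the unique non-empty compact set with $\Lambda=S_{-1}(\Lambda)\cup S_1(\Lambda)$ \cite{Hut}. For $\beta_2=\beta_3$, conditions under which $\Lambda$ has interior points were found by Dajani, Jiang and Kempton \cite{DJK} and by Hare and Sidorov \cite{HS}. We also reprove the following result, which is \cite[Theorem 2.8]{Bak}.

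\begin{theorem}[Baker]
\label{affine theorem}
For each $\beta_1\in(1,\frac{1+\sqrt5}{2})$ there is $c=c(\beta_1)>0$ with the following property. If $\beta_2,\beta_3\in(1,1+c)$, then $(0,0)$ is an interior point of $\Lambda$, and the fibre $\{y:(x,y)\in\Lambda\}$ contains a nontrivial interval whenever $|x|<\frac1{\beta_1-1}$.
\end{theorem}

Let us compare our argument with the earlier ones. Below the golden ratio, \cite{Bak} constructs words with a surplus of either digit through a case analysis of returns to the interval $[\frac1{\beta^2-1},\frac\beta{\beta^2-1}]$. The later paper \cite{BakExc} uses intervals bounded by other periodic points. Above the golden ratio, \cite{Bak} needs a second construction, based on nested intervals coming from the Thue--Morse sequence. To reach $\beta_T$, Baker and Kong use a family of Thue--Morse intervals together with the structure of the set of univoque bases.

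From \cite{Bak} we keep the plan of building an expansion in blocks, each chosen to correct the current error. We obtain the blocks differently. Greedy words contain few ones, so their reflections contain few zeros. The obstacle to alternating between the two is that a greedy word can leave a remainder at or near $0$, which forces an uncontrolled run of zeros. We remove this obstacle by taking the first $n$ greedy digits of $x-\delta\beta^{-n}$ in place of those of $x$. The amount set aside grows to exactly $\delta$ after $n$ steps, so the remainder moves from $[0,1)$ to $[\delta,1+\delta)$. For a suitable $\delta$ this is the middle of $[0,\frac1{\beta-1}]$. One construction then covers every $\beta\leq\beta_T$, including the endpoint. It uses neither the Thue--Morse sequence nor any theory of unique expansions.

Section \ref{preliminaries} constructs the blocks. Theorems \ref{frequency theorem} and \ref{affine theorem} are deduced in Sections \ref{frequency section} and \ref{affine section}. Section \ref{explicit section} gives explicit constants, and Section \ref{remarks} records two further consequences.

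\section{Preliminaries}
\label{preliminaries}

Let $\beta\in(1,2)$, and set
$$M=\frac1{\beta-1},\qquad \delta=\frac{M-1}{2}>0,\qquad J=[\delta,1+\delta]=[\delta,M-\delta].$$
For a finite word $w=w_1\cdots w_n$ over $\{0,1\}$ we write $|w|$ for its length, $|w|_d$ for the number of occurrences of the digit $d$, and $\pi_\beta(w)=\sum_{i=1}^n w_i\beta^{-i}$. The \emph{excess} of $w$ is $e(w)=|w|_1-|w|_0$. We call $w$ \emph{admissible} if $\pi_\beta(v)<1$ for every subword $v$ of $w$, where a subword is a block of consecutive digits.

Put $T_d(x)=\beta x-d$ and $T_w=T_{w_n}\circ\cdots\circ T_{w_1}$, so that
\begin{equation}
\label{remainder}
T_w(x)=\beta^{|w|}\big(x-\pi_\beta(w)\big).
\end{equation}
In particular, a sequence is a $\beta$-expansion of $x$ as soon as $T_w(x)\in J$ for infinitely many of its prefixes $w$.

The \emph{greedy algorithm} starts from a number $z\geq0$. It outputs $d=1$ if $\beta z\geq1$ and $d=0$ otherwise, replaces $z$ by $T_d(z)$, and repeats. The orbit remains non-negative. The digit $0$ is only output at points of $[0,1)$, and since $\beta<2$ an orbit that enters $[0,1)$ stays there.

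\begin{lemma}
\label{greedy lemma}
There is $L=L(\beta)$ such that for every $x\in J$ and $n\geq1$ we can find a word $w=1^ju$ of length $n$ with $0\leq j\leq L$, $u$ admissible, and $T_w(x)\in J$. Moreover, every $x\in(0,M)$ is mapped into $J$ by some $T_w$.
\end{lemma}

\begin{proof}
Let $w$ consist of the first $n$ greedy digits of $z=x-\delta\beta^{-n}\geq0$. Write $w=1^ju$, where $u$ is empty or begins with $0$. For each subword $v$ of $u$, the map $T_v$ sends some point $t\in[0,1)$ of the greedy orbit to a non-negative number. Hence $\pi_\beta(v)\leq t<1$ by \eqref{remainder}, and $u$ is admissible. Similarly $M(1-\beta^{-j})=\pi_\beta(1^j)\leq z\leq x$, so
\begin{equation}
\label{run}
\beta^j\leq \frac{M}{M-x}.
\end{equation}
As $M-x\geq\delta$, we may take $L=\log_\beta(M/\delta)$.

By \eqref{remainder} we have
$$T_w(x)=T_w(z)+\delta.$$
If $j<n$, then $T_w(z)\in[0,1)$, and so $T_w(x)\in J$. If $j=n$, then $\delta\leq T_w(x)\leq x$, because $T_1(t)\leq t$ for $t\leq M$. Again $T_w(x)\in J$.

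For an arbitrary $x\in(0,M)$, use the same construction with $n$ so large that $z\geq 0$ and \eqref{run} forces $j<n$.
\end{proof}

Next we count the ones in an admissible word. Bounds of this kind are not new. The first is a one-sided version of the count made for unique expansions in the proof of \cite[Lemma 2.3]{JSS}, and digit frequencies of greedy expansions are studied for general bases in \cite{BCH}.

\begin{lemma}
\label{counting lemma}
\leavevmode
\begin{enumerate}
\item If $\beta\leq\beta_T$, then $|u|_1\leq\frac12|u|+1$ for every admissible $u$.
\item If $\beta<\frac{1+\sqrt5}{2}$, then there is $k\geq1$ such that $|u|_1\leq\frac{k}{2k+1}|u|+k$ for every admissible $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $e(u)\geq3$, and let $v$ be a shortest subword of $u$ with $e(v)\geq3$. A non-empty proper prefix of $v$ has excess at most $2$. It also has excess at least $1$, since otherwise we could delete it. The successive prefixes of $v$ therefore have excesses $1,2,1,2,\ldots,1,2,3$, which means that $v=1(10)^i11$ for some $i\geq0$. In base $b>1$, the inequality
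$$\pi_b(11)=\frac{b+1}{b^2}\geq\frac{b}{b^2-1}=\pi_b((10)^\infty)$$
is equivalent to $b^2\geq b+1$, so it holds for $b=\beta_T$. Thus by \eqref{betaT}
$$\pi_\beta(v)\geq\pi_{\beta_T}(1(10)^i11)\geq\pi_{\beta_T}(1(10)^\infty)=1,$$
and $u$ is not admissible.

(2) Now $\beta^2<\beta+1$, so $\pi_\beta(11)>1$ and $\pi_\beta((10)^\infty)>1$. Choose $k\geq 1$ with $\pi_\beta((10)^k1)\geq1$. An admissible word contains neither $11$ nor $(10)^k1$, so each of its subwords of length at most $2k+1$ has at most $k$ ones. Cut $u$ into $\lceil |u|/(2k+1)\rceil$ such subwords.
\end{proof}

\begin{proposition}
\label{block proposition}
Let $\beta\in(1,\beta_T]$. There are constants $q\in(0,\frac12]$ and $C\geq1$, with $q<\frac12$ when $\beta<\frac{1+\sqrt5}{2}$, such that the following holds. For every $x\in J$, $n\geq1$ and $d\in\{0,1\}$, some word $w$ of length $n$ satisfies
$$T_w(x)\in J\qquad\text{and}\qquad |w|_d\leq qn+C.$$
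\end{proposition}

\begin{proof}
For $d=1$, combine Lemmas \ref{greedy lemma} and \ref{counting lemma}. For $d=0$, apply the case $d=1$ to $M-x\in J$ and interchange the two digits. The new word maps $x$ into $M-J=J$, because $T_{1-a}(M-t)=M-T_a(t)$ for $a\in\{0,1\}$.
\end{proof}

\section{Proofs of the digit frequency statements}
\label{frequency section}

Let $\beta\in(1,\beta_T]$, and let $q$ and $C$ be as in Proposition \ref{block proposition}. A finite prefix affects neither the existence nor the value of a frequency, so by Lemma \ref{greedy lemma} we may assume that $x\in J$. Applying the proposition to $x$ and to its successive images gives blocks $w^1,w^2,\ldots$ whose concatenation is a $\beta$-expansion of $x$. For each block we are free to choose the length and the digit $d$.

\begin{proof}[Proof of statements 1 and 3 of Theorem \ref{frequency theorem}]
We show that every $p\in[q,1-q]$ occurs as a frequency of zeros. Statement 1 is the case $p=1/2$, and statement 3 follows with $c=1/2-q$.

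Let $w^k$ have length $k$, and define the error after $k$ blocks by
$$D_0=0,\qquad D_k=D_{k-1}+|w^k|_0-pk.$$
If $D_{k-1}\geq0$, choose $w^k$ with $d=0$. Since $q\leq p$, we get $-k\leq D_k-D_{k-1}\leq C$. If $D_{k-1}<0$, choose $d=1$. Since $D_k-D_{k-1}=(1-p)k-|w^k|_1$ and $q\leq 1-p$, we get $-C\leq D_k-D_{k-1}\leq k$. In both cases
$$|D_k|\leq\max\{|D_{k-1}|+C,\,k\},$$
so $|D_k|\leq Ck$ by induction. If position $n$ lies in the block $w^{k+1}$, then $n>k(k+1)/2$, and the number of zeros among the first $n$ digits differs from $pn$ by at most $Ck+k+1=O(\sqrt n)$. The frequency of zeros is therefore $p$.
\end{proof}

\begin{proof}[Proof of statement 2 of Theorem \ref{frequency theorem}]
Let $w^k$ have length $k!$, and take $d=0$ and $d=1$ alternately. The blocks before $w^k$ have total length $o(k!)$. Hence the proportion of zeros in $w^1\cdots w^k$ is alternately at most $q+o(1)$ and at least $1-q-o(1)$. As $q<1/2$, it does not converge.
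\end{proof}

\section{Self-affine sets with non-empty interior}
\label{affine section}

Here we use blocks of a fixed length, and the vertical coordinate takes the place of the error $D_k$.

\begin{proof}[Proof of Theorem \ref{affine theorem}]
Use the notation of Section \ref{preliminaries} with $\beta=\beta_1$, and replace the horizontal coordinate $x$ by $t=(x+M)/2$. Then $S_{-1}^{-1}$ and $S_1^{-1}$ become the maps $F_0$ and $F_1$ given by
$$F_d(t,y)=(T_d(t),R_d(y)),\qquad R_0(y)=\beta_2y+1,\qquad R_1(y)=\beta_3y-1.$$
Define $F_w$ and $R_w$ in the same way as $T_w$. Since $q<1/2$, we can fix $N\in\mathbb N$ with $qN+C<N/2$. Let $Y=[-N-1,N+1]$. At $\beta_2=\beta_3=1$ we would have $R_w(y)=y-e(w)$. By continuity there is $c\in(0,1)$, depending only on $N$, such that
\begin{equation}
\label{perturbation}
|R_w(y)-(y-e(w))|\leq1
\end{equation}
whenever $\beta_2,\beta_3\in(1,1+c)$, $y\in Y$ and $|w|=N$. Fix such $\beta_2$ and $\beta_3$.

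Let $P=(t,y)\in J\times Y$. Proposition \ref{block proposition} provides a word $w$ of length $N$ with $T_w(t)\in J$, such that $1\leq e(w)\leq N$ if $y\geq0$, and $-N\leq e(w)\leq-1$ if $y<0$. Then $|y-e(w)|\leq N$, so $F_w(P)\in J\times Y$ by \eqref{perturbation}. Repeating this step, we find arbitrarily long words $w$ with $F_w(P)\in J\times Y$. The map $F_w^{-1}$ sends $\Lambda$ into itself and has Lipschitz constant at most $(\min_i\beta_i)^{-|w|}$. Along these words we therefore have
$$\operatorname{dist}(P,\Lambda)\leq(\min_i\beta_i)^{-|w|}\operatorname{dist}(F_w(P),\Lambda)\longrightarrow0.$$
Thus $J\times Y\subseteq\Lambda$. In the original coordinates this rectangle is $[-1,1]\times Y$, which is a neighbourhood of $(0,0)$.

Finally, suppose $|x|<M$, so that $t\in(0,M)$. Lemma \ref{greedy lemma} gives a word $w$ with $T_w(t)\in J$. Then
$$\{t\}\times R_w^{-1}(Y)\subseteq F_w^{-1}(J\times Y)\subseteq\Lambda,$$
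and the fibre over $x$ contains the interval $R_w^{-1}(Y)$.
\end{proof}

\section{An explicit calculation}
\label{explicit section}

Any bound of the form $|u|_1\leq q|u|+O(1)$ for admissible words, with $q\leq 1/2$, can replace Lemma \ref{counting lemma} in the arguments above. Suppose for example that $\beta^{m+1}\leq\beta^m+1$ for some integer $m\geq1$. Then $\pi_\beta(10^{i-1}1)\geq1$ for $1\leq i\leq m$. The positions of any two ones in an admissible word $u$ thus differ by at least $m+1$, and $|u|_1\leq\frac{|u|}{m+1}+1$. Consequently each $x\in(0,\frac1{\beta-1})$ has expansions with every frequency of zeros in
$$\Big[\frac1{m+1},\frac m{m+1}\Big].$$
This recovers the two-digit case of \cite[Theorem 1.2]{BakExc}, which is stated for $\beta^{m+1}<\beta^m+1$. The example in \cite[Section 6]{Bak} is the real root $\beta^*\approx1.4656$ of $x^3=x^2+1$, for which the interval $[7/16,9/16]$ is obtained there. Taking $m=2$ gives $[1/3,2/3]$.

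\section{Remarks}
\label{remarks}

We end by deducing the two theorems of \cite{Bak} on hybrid expansions, a notion due to G\"unt\"urk \cite{Gun}. Let $\beta<\frac{1+\sqrt5}{2}$ and $|x|<M$. If $(\epsilon_i)$ is a $\beta$-expansion of $(x+M)/2$, then the digits $\eta_i=2\epsilon_i-1\in\{-1,1\}$ satisfy $x=\sum_{i\geq1}\eta_i\beta^{-i}$.

\begin{remark}
If $|x|\leq1-2q$, then Section \ref{frequency section} lets us choose $(\epsilon_i)$ with frequency of zeros $(1-x)/2$. For this choice $\frac1n\sum_{i\leq n}\eta_i\to x$. This is \cite[Theorem 2.4]{Bak}.
\end{remark}

\begin{remark}
Take $N$ with $qN+C<N/2$. Let $f:\mathbb N\to(0,\infty)$ increase to infinity, with $\limsup_n (f(n+1)-f(n))<(\beta-1)/N$. Put $E_n=\sum_{i\leq n}\eta_i-xf(n)$. After mapping $(x+M)/2$ into $J$, use blocks of length $N$, of negative excess when $E_n\geq0$ and of positive excess when $E_n<0$. For large $n$ the term $xf(n)$ changes by at most $1$ over a block. So $E_{n+N}-E_n$ lies in $[-N-1,0]$ in the first case, and in $[0,N+1]$ in the second. Hence $(E_n)$ is bounded, and $\frac1{f(n)}\sum_{i\leq n}\eta_i\to x$. This is \cite[Theorem 2.5]{Bak}.
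\end{remark}

\begin{thebibliography}{99}

\bibitem{Bak} S. Baker, \emph{Digit frequencies and self-affine sets with non-empty interior}, arXiv:1701.06773. Numbering refers to the version of January 2017.

\bibitem{BakExc} S. Baker, \emph{Exceptional digit frequencies and expansions in non-integer bases}, arXiv:1711.10397.

\bibitem{BakKong} S. Baker and D. Kong, \emph{Numbers with simply normal $\beta$-expansions}, arXiv:1707.01013.

\bibitem{BCH} P. Boyland, A. de Carvalho and T. Hall, \emph{On digit frequencies in $\beta$-expansions}, arXiv:1308.4437.

\bibitem{DJK} K. Dajani, K. Jiang and T. Kempton, \emph{Self-affine sets with positive Lebesgue measure}, Indag. Math. 25 (2014), 774--784.

\bibitem{Gun} C. S. G\"unt\"urk, \emph{Simultaneous and hybrid beta-encodings}, 42nd Annual Conference on Information Sciences and Systems, 2008.

\bibitem{HS} K. G. Hare and N. Sidorov, \emph{On a family of self-affine sets: topology, uniqueness, simultaneous expansions}, Ergodic Theory Dynam. Systems 37 (2017), 193--227.

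\bibitem{Hut} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. 30 (1981), 713--747.

\bibitem{JSS} T. Jordan, P. Shmerkin and B. Solomyak, \emph{Multifractal structure of Bernoulli convolutions}, arXiv:1011.1938.

\bibitem{Parry} W. Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. 11 (1960), 401--416.

\bibitem{Renyi} A. R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. 8 (1957), 477--493.

\end{thebibliography}

\end{document}
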